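\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ol}{\mathcal{O}}
\newcommand{\bk}{\overline{k}}
\newcommand{\rat}{\dashrightarrow}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\sym}{Sym}
\DeclareMathOperator{\Res}{R}

\title[Algebraic subgroups of the Cremona group over any field]{Infinite algebraic subgroups of the plane Cremona group over an arbitrary field}
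\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify, over any field and up to conjugacy, the maximal smooth algebraic subgroups of positive dimension of the plane Cremona group. Every smooth algebraic subgroup of positive dimension lies in a maximal one if and only if the field is not an imperfect field of characteristic $2$. Over the remaining fields we determine exactly which subgroups lie in no maximal one.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article is about algebraic groups of birational transformations of the plane over an arbitrary field $k$. An \emph{algebraic group} is a smooth group scheme of finite type, not necessarily connected. It is \emph{infinite} if it has positive dimension, and it is an \emph{algebraic subgroup} of $\Bir_k(\p^2)$ if it acts birationally on $\p^2$ with trivial schematic kernel. Blanc \cite{Blanc} classified the maximal algebraic subgroups over $\mathbb C$, and Robayo and Zimmermann \cite{RZ} studied the infinite ones over $\mathbb R$. Schneider and Zimmermann \cite{SZ} treated perfect fields, over which they showed that each infinite algebraic subgroup lies in a maximal one. Over an arbitrary field, Bernasconi, Fanelli, Schneider and Zimmermann \cite[Theorem F]{BFSZ} proved that a \emph{connected} algebraic subgroup acts on $\p^2$, a Hirzebruch surface, a quadric, or a del Pezzo surface of degree $5$ or $6$, and they identified the maximal groups coming from smooth surfaces. We give the classification with no hypothesis on the field and without assuming connectedness.

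The obstacle, pointed out in \cite{SZ}, is that over an imperfect field the equivariant Minimal Model Program ends with a regular surface that need not be smooth, or even geometrically normal. We work over the separable closure $k_s$ instead of $\bk$. There an automorphism preserving a closed point acts trivially on its residue field, so an inseparable point of degree $d$ imposes as many conditions as $d$ rational points. With the list of rational Mori fibre spaces from \cite{BFSZ}, this is enough to find the surfaces that we need.

We write $\Aut(X)$ for the largest smooth closed subgroup of the automorphism group scheme of $X$, that is, the closure of its $k_s$-points \cite[\S C.4]{CGP}. Its group of $k$-points is denoted by $\Aut_k(X)$. A \emph{quadratic algebra} $L$ is $k\times k$ or a field extension of degree $2$, and $N$ denotes its norm. A \emph{cubic algebra} $M$ is an \'etale algebra or a field extension of degree $3$. Inseparable extensions are allowed in both cases. With $\Res$ denoting Weil restriction, we put
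\[
T_L=\Res_{L/k}\Gm/\Gm,\qquad T_{L,M}=\Res_{L\otimes M/k}\Gm\big/\big(\Res_{L/k}\Gm\cdot\Res_{M/k}\Gm\big).
\]
Let $W_{L,M}$ be the finite \'etale group whose $k_s$-points are $\Aut_{k_s}(L\otimes k_s)\times\Aut_{k_s}(M\otimes k_s)$.

Let $L$ be \'etale and let $f\in k[t_0,t_1]$ be a non-zero form of degree $2n$ that is square-free over $k$; it may have multiple roots in $\bk$. We denote by $X_{L,f}$ the conic fibration
\[
N(u)=f(t)\,w^2\qquad(u\in L)
\]
in the $\p^2$-bundle over $\p^1$ with coordinates $(t;u,w)\sim(\lambda t;\lambda^n\mu u,\mu w)$.

\begin{thm}\label{thm:1}
Let $k$ be a field and $G$ an infinite algebraic subgroup of $\Bir_k(\p^2)$. Exactly one of the following holds.

\smallskip\noindent{\rm(A)} A birational map $\p^2\rat X$ conjugates $G$ to a subgroup of $\Aut(X)$, where $X$ is one of the following regular rational surfaces.
\begin{enumerate}
\item $X=\p^2$, and $\Aut(X)=\PGL_3$.
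\item $X$ is the quadric $Q_L=\{xy=N(u)\}\subset\p^3$, where $L$ is a quadratic algebra. The group $\Aut(X)$ is $\Res_{L/k}\PGL_2\rtimes\Z/2$ if $L$ is \'etale, and $\Res_{L/k}\PGL_2$ if $L$ is inseparable.
\item $X=\F_n$ with $n\geq2$, and $\Aut(X)=\mathbb G_a^{n+1}\rtimes\GL_2/\mu_n$.
\item $X$ is a del Pezzo surface $S_{L,M}$ of degree $6$, attached in \S\ref{ss:six} to a quadratic algebra $L$ and a cubic algebra $M$, and $\Aut(X)=T_{L,M}\rtimes W_{L,M}$. There are three cases.
\begin{enumerate}
\item $L$ and $M$ are \'etale, $T_{L,M}$ is a torus and $W_{L,M}(k_s)=\Z/2\times\sym_3$.
\item $\mathrm{char}\,k=3$, $M$ is inseparable, $T_{L,M}$ is unipotent and $W_{L,M}=\Z/2$.
\item $\mathrm{char}\,k=2$, $L$ is inseparable, $T_{L,M}$ is unipotent and $W_{L,M}(k_s)=\sym_3$.
\end{enumerate}
\item $X=X_{L,f}$ with $\deg f\geq4$. If $L$ is a field, then $f=N(r)q$, where $r\in L[t_0,t_1]$ and $q$ is either $1$ or a quadratic form over $k$ representing $1$. There is an exact sequence with finite cokernel
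\[
1\to T_L\rtimes\Z/2\to\Aut(X)\to\Aut(\p^1,\{f=0\})\to1 .
\]
\end{enumerate}

\noindent{\rm(B)} The field $k$ is imperfect of characteristic $2$, the neutral component $G^\circ$ is isomorphic to $T_L$ for an inseparable quadratic extension $L/k$, and $G$ is conjugate to a group acting on a $G$-Mori conic fibration $X$ with $K_X^2\leq4$.
\end{thm}

We call the groups in (B) \emph{exotic}. The notion of $G$-Mori conic fibration is recalled in \S\ref{sec:prelim}.

\begin{thm}\label{thm:2}
Let $k$ be a field. Up to conjugacy, the maximal infinite algebraic subgroups of $\Bir_k(\p^2)$ are exactly the groups $\Aut(X)$ in Theorem~\ref{thm:1}{\rm(A)}. Two of them are conjugate if and only if the surfaces are isomorphic. The conjugacy classes are parametrised by
\begin{itemize}
\item[(1)] one point;
\item[(2)] the isomorphism classes of quadratic algebras $L$;
\item[(3)] the integers $n\geq2$;
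\item[(4)] the pairs of isomorphism classes $(L,M)$;
\item[(5)] the isomorphism class of $L$, together with $f$ up to the actions of $\GL_2(k)$ and $N(L^*)$.
\end{itemize}
\end{thm}

\begin{cor}\label{cor:1}
An infinite algebraic subgroup of $\Bir_k(\p^2)$ lies in a maximal algebraic subgroup if and only if it is not exotic. Exotic subgroups exist if and only if $k$ is imperfect of characteristic $2$.
\end{cor}

For instance, if $\mathrm{char}\,k=2$ and $a\in k$ is not a square, the maps
\[
(x,t)\mapsto\Big(\frac{\lambda x+a}{x+\lambda},\,t\Big)\quad(\lambda^2\neq a),\qquad
(x,t)\mapsto\Big(\frac{(t^2+t+a)x+a}{x+t^2+t+a},\,t\Big)
\]
generate a one-dimensional group with two components that lies in no maximal algebraic subgroup. Fong \cite{Fong} found subgroups with this property for ruled surfaces over curves of positive genus.

We also obtain the maximal connected subgroups, which completes \cite[Theorem F]{BFSZ} (see \cite{TZ} for perfect fields), and the maximal groups of rational points. As in \cite{SZ}, the group $G(k)$ is called \emph{maximal} if $G(k)\subset G'(k)$ implies $G(k)=G'(k)$ for every algebraic subgroup $G'$.

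\begin{cor}\label{cor:2}
Let $k$ be a field.
\begin{enumerate}
\item Every connected algebraic subgroup of $\Bir_k(\p^2)$ lies in a maximal connected one. Up to conjugacy these are the groups $\Aut(X)^\circ$, where $X$ is $\p^2$, $Q_L$, $\F_n$ with $n\geq2$, or $S_{L,M}$ with $L$ and $M$ fields.
\item If $k$ is infinite, the maximal groups $G(k)$ with $G$ infinite are, up to conjugacy, the groups $\Aut_k(X)$ with $X$ as in Theorem~\ref{thm:1}{\rm(A)}, except $X=S_{L,k\times L'}$ with $L'$ a field.
\end{enumerate}
In each list, two groups are conjugate if and only if the surfaces are isomorphic.
\end{cor}

Most of the argument only uses rationality over $k_s$. Call a surface \emph{standard} if over $k_s$ it becomes one of the surfaces (1)--(5). We prove the following more general statement.

\begin{thm}\label{thm:3}
Let $S$ be a regular projective surface over $k$ that is rational over $k_s$. The map $X\mapsto\Aut(X)$ induces a bijection from the isomorphism classes of standard surfaces birational to $S$ onto the conjugacy classes of maximal infinite algebraic subgroups of $\Bir_k(S)$. An infinite algebraic subgroup of $\Bir_k(S)$ lies in a maximal one if and only if it is not exotic.
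\end{thm}

\begin{rmk}
Over a perfect field, family (5) contains the families (6a) and (6b) of \cite[Theorem 1.1]{SZ}. It also contains the surfaces with $L$ a field and $f=N(r)$, such as $x^2+y^2=(t_0^4+t_1^4)w^2$ over $\mathbb R$. These have to be added to that list: their two negative sections are conjugate, unlike in (6a), and their generic fibre has a rational point, unlike in (6b). We follow the strategy of \cite{Blanc,SZ}, but do not use their classifications.
\end{rmk}

\section{Regular surfaces and group actions}\label{sec:prelim}

\subsection{Regular surfaces}
Let $p=\mathrm{char}\,k$ and $\Gamma=\Gal(k_s/k)$. From now on a \emph{surface} is a regular projective surface $X$ over $k$ such that $X_s=X_{k_s}$ is rational. The surface $X_s$ is again regular. The \emph{degree} of a finite set of closed points is the sum of the degrees of their residue fields. Over $k_s$, the degree of a closed point is $1$ or a power of $p$.

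We recall some facts from \cite[\S2.3]{BFSZ}. An integral curve $C$ is \emph{exceptional} if $C^2<0$ and $K_X\cdot C<0$. It is then a projective line over $H^0(C,\Ol_C)$. If $\deg C$ denotes the degree of this field, then $C^2=K_X\cdot C=-\deg C$, and $\deg C$ divides the degree of every point of $C$ and every intersection number with $C$. Exceptional curves contract to regular points. Every birational morphism of surfaces is a composition of such contractions, and birational maps are resolved by blowing up points. Hence $H^1(X,\Ol_X)=H^2(X,\Ol_X)=0$, and $\Pic X$ is a lattice with non-degenerate intersection form.

Let $\eta\colon Z\to X$ be a birational morphism and $C'$ the strict transform of an integral curve $C$. Then
\begin{equation}\label{eq:K}
K_Z\cdot C'\ \geq\ K_X\cdot C+\deg\{x\in C\mid \eta^{-1}\text{ is not defined at }x\}.
\end{equation}
If $Z$ is a \emph{del Pezzo surface}, meaning that $-K_Z$ is ample, then so is $X$, and \eqref{eq:K} shows that $\eta$ is the blow-up of a finite set of points of $X$.

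A \emph{conic fibration} is a morphism $\pi\colon X\to B$ to a curve such that $\pi_*\Ol_X=\Ol_B$ and $-K_X$ is $\pi$-ample. By L\"uroth's theorem, $B_s\simeq\p^1$. A \emph{Mori fibre space} is a del Pezzo surface of Picard rank $1$ or a conic fibration of Picard rank $2$.

\begin{thm}[{\cite[Theorem C]{BFSZ}}]\label{thm:BFSZ}
Over any field, a rational Mori fibre space is one of the following:
\begin{enumerate}
\item $\p^2$, a quadric in $\p^3$ of Picard rank $1$, or a del Pezzo surface of Picard rank $1$ and degree $5$ or $6$;
\item a Hirzebruch surface, the blow-up of $\p^2$ in a point of degree $4$, or the blow-up of a quadric of Picard rank $1$ in a point of degree $2$.
\end{enumerate}
\end{thm}

\subsection{Equivariant models}
A \emph{$G$-surface} is a surface $X$ with an algebraic subgroup $G\subset\Aut(X)$. The group
\[
\Pi=G(k_s)\rtimes\Gamma
\]
acts on the scheme $X_s$, and it acts on $\Pic X_s$ through a finite quotient. As $G$ is smooth, $G(k_s)$ is schematically dense in $G_s$. Therefore a $\Pi$-invariant closed subscheme of $X_s$ descends to a $G$-stable subscheme of $X$, and $G$ acts on its blow-up. A \emph{$G$-Mori del Pezzo surface} is a del Pezzo $G$-surface with $\mathrm{rk}\,(\Pic X_s)^\Pi=1$. A \emph{$G$-Mori conic fibration} is a $G$-equivariant conic fibration with $\mathrm{rk}\,(\Pic X_s)^\Pi=2$. Both are called \emph{$G$-Mori fibre spaces}.

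\begin{prop}\label{prop:mmp}
\leavevmode
\begin{enumerate}
\item Every algebraic subgroup of $\Bir_k(S)$, where $S$ is a surface, is conjugate to a subgroup of $\Aut(X)$ for some surface $X$.
\item If $G$ is connected, every birational morphism from a $G$-surface to a surface is equivariant.
\item Every $G$-surface has an equivariant birational morphism to a $G$-Mori fibre space. If it carries an equivariant fibration with generic fibre a conic, this can be achieved over the base. Every equivariant birational morphism is a composition of contractions of $\Pi$-orbits of pairwise disjoint exceptional curves.
\end{enumerate}
\end{prop}
\begin{proof}
(1) There is a normal projective model by Weil's theorem and \cite[Theorems 1 and 2]{Brion}. Lipman's resolution \cite{Lipman} is equivariant because $G$ is smooth; see \cite[\S1]{Brion}. Statement (2) is Blanchard's lemma \cite[Theorem 7.2.1]{BrionNotes}.

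(3) This is the usual equivariant Minimal Model Program \cite[Example 2.18]{KM}, run with the cone and contraction theorems of \cite{Tanaka}. A $K$-negative extremal ray of the $\Pi$-invariant part of the cone of curves lies in a smallest face of the whole cone. This face is $\Pi$-invariant and $K$-negative. Its contraction descends to $k$ and is $G$-equivariant, by Blanchard's lemma for $G^\circ$ and by construction for $G(k_s)$. If two exceptional curves meet, then $C\cdot C'\geq\max(\deg C,\deg C')$, so $(C+C')^2\geq0$. Thus the exceptional curves contracted by a birational morphism are pairwise disjoint. It follows that the surfaces stay regular, and the last claim follows as well.
\end{proof}

\begin{lem}\label{lem:res}
Let $\varphi\colon Y\rat X$ be an equivariant birational map of $G$-surfaces that is not defined at $y\in Y_s$. There is an equivariant resolution $Y\leftarrow Z\to X$ and a $\Pi$-orbit of pairwise disjoint exceptional curves of $Z_s$, lying above $\Pi y$, that are not contracted in $X_s$. Their images $C$ are $G^\circ$-invariant and satisfy $K_X\cdot C<0$. If the images are exceptional, they are pairwise disjoint.
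\end{lem}
\begin{proof}
Resolve $\varphi$ by blowing up $\Pi$-orbits of base-points, ending with those above $\Pi y$, and take the curves of the last blow-up. They are not contracted in $X_s$, since that blow-up was needed. The other claims follow from \eqref{eq:K}, which shows that $Z\to X$ is an isomorphism above $C$ if $C$ is exceptional.
\end{proof}

\subsection{Invariant points}
A connected group preserves each curve of negative self-intersection and each point of a finite invariant set. If $k=k_s$, an automorphism that preserves a closed point acts trivially on its residue field, because this field is purely inseparable over $k$.

\begin{lem}\label{lem:fix}
Suppose that $k=k_s$.
\begin{enumerate}
\item An element of $\PGL_2(k)$ that preserves each point of a set $\Sigma\subset\p^1$ of degree $\geq3$ is trivial.
\item Let $\Sigma\subset\p^2$ be a set of degree $\geq4$ of which no line contains a subset of degree $\geq3$. An element of $\PGL_3(k)$ that preserves each point of $\Sigma$ is trivial.
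\end{enumerate}
\end{lem}
\begin{proof}
In both cases the reduced scheme $\Sigma$ lies in the fixed scheme of the element. This gives (1), since the fixed scheme of a non-trivial element has length $2$.

In (2), suppose that the element is given by a non-scalar matrix. Each $z\in\Sigma$ is an eigenline defined over $k(z)$, with eigenvalue $\lambda_z\in k(z)$. If all eigenspaces over $\bk$ are lines, then $k(z)=k(\lambda_z)$, and distinct points give distinct irreducible factors of the characteristic polynomial. So $\deg\Sigma\leq3$. Otherwise the minimal polynomial has degree $2$. Dividing the characteristic polynomial by it shows that the eigenvalues lie in $k$. Then $\Sigma$ lies in the union of a line and a rational point, and again $\deg\Sigma\leq3$.
\end{proof}

\section{Quadric surfaces}

\begin{lem}\label{lem:Q}
The regular quadric surfaces with a rational point are the surfaces $Q_L$. They are rational, $Q_L$ determines $L$, and $\Aut(Q_L)$ is as in Theorem~\ref{thm:1}. The group $\Aut(Q_L)^\circ$ has an open orbit with finite complement.
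\end{lem}
\begin{proof}
A regular rational point is smooth. So the quadric is rational, and it has an equation $xy=q(z,w)$. It is regular if and only if $q$ is non-zero and square-free, that is, similar to the norm of a quadratic algebra. If $L$ is \'etale, then $Q_L=\Res_{L/k}\p^1$, the algebra $L$ corresponds to the two rulings, and the claims are classical.

Let $L$ be inseparable, so that $N(u)=u^2$. The only non-smooth point is $v=\{x=y=0\}$, and its residue field is $L$. The map $[s:t]\mapsto(x,u,y)=(s^2,st,t^2)$ identifies $\Res_{L/k}\p^1$ with $Q_L\setminus\{v\}$. The faithful action of $\Res_{L/k}\PGL_2$ on this open set extends to $Q_L$, with $\left(\begin{smallmatrix}\alpha&\beta\\ \gamma&\delta\end{smallmatrix}\right)$ acting by
\[
(x,u,y)\mapsto\big(\alpha^2x+\beta^2y,\ \alpha\gamma x+(\alpha\delta+\beta\gamma)u+\beta\delta y,\ \gamma^2x+\delta^2y\big).
\]
It remains to show that every automorphism $g$ lies in $\PGL_2(L)$ when $k=k_s$. As $\PGL_2(L)$ is transitive on $Q_L(k)=\p^1(L)$, we may assume that $g$ fixes $(1,0,0)$. It is linear and preserves the tangent section $y=N(u)=0$. So it acts on the chart $y=1$ by $u\mapsto\ell(u)+c$, where $\ell$ is $k$-linear and preserves $N$ up to a scalar. Then $\ell(u)^2=\ell(1)^2u^2$, hence $\ell(u)=\ell(1)u$ and $g\in\PGL_2(L)$.
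\end{proof}

\begin{lem}\label{lem:Qblow}
Suppose that $k=k_s$. Let $\Sigma\subset Q_L$ be a finite set without rational points whose blow-up is a del Pezzo surface. If a connected group $1\neq G\subset\Aut(Q_L)$ preserves $\Sigma$, then $\deg\Sigma\leq2$.
\end{lem}
\begin{proof}
If $L=k\times k$, then $Q_L=\F_0$ and $G$ acts non-trivially on one factor. The image of $\Sigma$ in this factor has degree $\leq2$ by Lemma~\ref{lem:fix}. By \eqref{eq:K}, the part of $\Sigma$ above a point $b$ has degree less than $2\deg b$, hence at most $\deg b$. This proves the claim.

Let $L=k(\theta)$ be inseparable and take $1\neq g\in G(k)$. After conjugation, $g=\left(\begin{smallmatrix}0&\beta\\1&\delta\end{smallmatrix}\right)$. A point $z\neq v$ of $\Sigma$ gives a point $[s:t]$ of $\p^1$ over the local ring $L\otimes k(z)$ with $s^2+\delta st+\beta t^2=0$.

If $\delta\neq0$, this form has two distinct roots in the separably closed field $L$. Then $[s:t]$ is one of them and $z$ is rational. So in this case $\Sigma\subset\{v\}$. If $\delta=0$, then $x+\beta y=0$ at $z$. Writing $\beta=\beta_0+\beta_1\theta$, we find that $\Sigma$ lies on the plane section $x+\beta_0y=0$, which also contains $v$. This section has anticanonical degree $4$, so $\deg\Sigma<4$. As $\deg\Sigma$ is even, we are done.
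\end{proof}

\section{Del Pezzo surfaces of degree at most 6}

\subsection{Bounding the degree}

\begin{lem}\label{lem:five}
Suppose that $k=k_s$. If $X$ is a del Pezzo surface of Picard rank $1$ and degree $d\in\{5,6\}$, then $d=p=5$ and $\Aut(X)$ is finite.
\end{lem}
\begin{proof}
Since $d$ is square-free, $H=-K_X$ generates $\Pic X$. Let $Y\to X$ be the blow-up of any rational point $x$, with exceptional curve $E$. We first recover the link starting with this blow-up; compare \cite{BFSZ,BT}.

Let $C\sim nH-mE$ be an integral curve other than $E$, and suppose that $-K_Y\cdot C=nd-m\leq0$. As $h^0(\Ol_C)$ divides $C\cdot E=m$, we have
\[
m(m-1)-dn(n-1)=2\chi(\Ol_C)\leq2m .
\]
With $m\geq nd$ this gives $nd-3\leq n-1$, which is false. So $Y$ is a del Pezzo surface.

Since $d$ is not a square, $Y$ has no conic fibration. Its second extremal ray therefore gives a contraction $Y\to X'$ of an exceptional curve $C\sim nH-mE$, of degree $e$ say. If $e=1$, then $m=nd-1$ and $dn^2-m^2=-1$, so $n(d-1)=2$, which is impossible. Let $H'$ generate $\Pic X'$. Comparing discriminants gives $d=eH'^2$, and $K_{X'}^2=d-1+e$ is a square times $H'^2$. This leaves $(d,e)=(6,3)$ and $(5,5)$. In the first case $p=3$ and $X'$ is a quadric of Picard rank $1$ by Theorem~\ref{thm:BFSZ}, contradicting Lemma~\ref{lem:Q}. Hence $d=e=p=5$ and $X'=\p^2$.

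An automorphism of $X$ fixing $x$ descends to $\p^2$, and is trivial by Lemma~\ref{lem:fix}(2). So $\Aut_k(X)$ acts freely on $X(k)$.

Suppose that the affine group $G=\Aut(X)^\circ$ is non-trivial. It contains no $\Gm$, which would fix a rational point. By Grothendieck's theorem on maximal tori, $G$ is unipotent. It therefore preserves a flag $\langle s_0\rangle\subset\langle s_0,s_1\rangle$ in $H^0(X,-K_X)$, which has dimension $\geq6$ by Riemann--Roch. All members of $|-K_X|$ are integral, so $\{s_0=s_1=0\}$ is a $G$-stable scheme of length $5$. It has no rational point, so it is a reduced point $z$ of degree $5$. Blowing up $z$ gives an equivariant fibration $t=s_1/s_0\colon\widetilde X\to\p^1$. Its generic fibre is a regular curve with $h^0(\Ol)=h^1(\Ol)=1$.

If $dt=0$, then $t$ is a fifth power in $\bk(X)$. The member of the pencil through a general rational point $x$ then has multiplicity $\geq5$ at $x$, contradicting the ampleness of $-K_Y$. So $k(X)/k(t)$ is separable, and the generic fibre is geometrically integral. By \cite{Tate}, its genus drops under field extension by a multiple of $(p-1)/2=2$. Hence it is smooth.

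A connected affine group acts trivially on a smooth curve of genus $1$, so $G$ acts non-trivially on $\p^1$. Then $G(\bk)$ is transitive on $\mathbb A^1(\bk)$, and all fibres over $\mathbb A^1$ are smooth. Over $\bk$ the point $z$ gives a section. We obtain an elliptic curve $y^2=x^3+a(t)x+b(t)$ over $\bk[t]$ with $4a^3+27b^2=c\in\bk^*$. The curve $4a^3+27b^2=c$ has genus $1$, so $a$ and $b$ are constant. Then $X_{\bk}$ dominates an elliptic curve, which contradicts its rationality.
\end{proof}

\begin{prop}\label{prop:dP}
Suppose that $k=k_s$, and let $X$ be a del Pezzo surface with $\Aut(X)$ infinite. Then $X$ is the blow-up of $\p^2$ in a set of degree $\leq3$, a quadric $Q_L$, or the blow-up of $Q_L$ in a point of degree $2$. In particular $K_X^2\geq6$.
\end{prop}
\begin{proof}
By Theorem~\ref{thm:BFSZ}, Proposition~\ref{prop:mmp}(2) and Lemma~\ref{lem:five}, $X$ is the $\Aut(X)^\circ$-equivariant blow-up of $\p^2$ or of $Q_L$ in a finite set. The blow-up of a quadric in a rational point dominates $\p^2$, so in the second case we may assume that the set has no rational point. Now apply Lemma~\ref{lem:fix}(2) and Lemma~\ref{lem:Qblow}.
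\end{proof}

\subsection{The surfaces $S_{L,M}$}\label{ss:six}
We first construct $S_{L,M}$ for three kinds of pairs, which we call \emph{split}. We write $\p(A)$ for the projective space of lines in an algebra $A$, and $T_A\subset\p(A)$ for the group of units modulo scalars. Note that $T_{k^2,M}\simeq T_M$, with the exchange of the two factors of $k^2$ acting by inversion, and that $T_{L,k^3}=T_L^3/T_L$.

\begin{ex}\label{ex:six}
(a) If $L=k^2$ and $M=k^3$, let $S_{L,M}$ be the blow-up of $\p(M)$ in the coordinate points. The complement of $T_M$ is the usual hexagon.

(b) Let $p=3$, $L=k^2$, and let $M$ be inseparable. The inversion of $T_M=\{u^3\neq0\}$ is the quadratic map $u\mapsto u^2$. Write $M\otimes\bk=\bk[\varepsilon]/(\varepsilon^3)$ and $u=u_0+u_1\varepsilon+u_2\varepsilon^2$. The base scheme $z=\{u^2=0\}$ is given by $u_0=u_1^2$, $u_1^3=0$ in the chart $u_2=1$. It has length $3$, lies on no line and has no $k_s$-point. So it is a reduced point, and its residue field is $M$.

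Let $S_{L,M}$ be the blow-up of $z$. It is the graph of the inversion in $\p(M)^2$, and its anticanonical sheaf is $\Ol(1,1)$, which is ample. The complement of $T_M$ consists of the exceptional curve of $z$ and the strict transform of $\{u^3=0\}$. These two curves meet. The inversion exchanges them, since it is not linear.

(c) Let $p=2$, $M=k^3$, and let $L$ be inseparable. As $T_L$ is killed by $2$, the group $T_{L,M}$ is $\sym_3$-equivariantly isomorphic to the kernel of the product map $T_L^3\to T_L$. Let $S_{L,M}\subset\p(L)^3$ be the hypersurface of degree $(1,1,1)$ on which $u_1u_2u_3$ is a scalar. Its anticanonical sheaf is $\Ol(1,1,1)$. Its projection to the first two factors is the blow-up of $\{u_1u_2=0\}$. This scheme has length $2$ and no $k_s$-point, and it is a reduced point with residue field $L$. If $b\in\p(L)$ is the point $\{N=0\}$, the complement of $T_{L,M}$ consists of the exceptional curve $\{u_1=u_2=b\}$ and its two images under $\sym_3$. The three curves have a common point.
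\end{ex}

Any pair $(L,M)$ is the twist of a unique split pair by a homomorphism from $\Gamma$ to the constant group $W$ of that pair. We define $S_{L,M}$ as the corresponding twist of the surface above. It is a del Pezzo surface of degree $6$ on which $T_{L,M}\rtimes W_{L,M}$ acts faithfully, with open orbit $T_{L,M}$.

Over $k_s$, the \emph{boundary} of this orbit is a connected union of exceptional curves, indexed equivariantly by the points of $\Spec(L\otimes M\otimes k_s)$. The curves that correspond to a factor $k$ of $L$, or to a factor $k$ of $M$, are pairwise disjoint. In the second case they contract onto a form of $\F_0$.

\begin{lem}\label{lem:six}
\leavevmode
\begin{enumerate}
\item $\Aut(S_{L,M})=T_{L,M}\rtimes W_{L,M}$.
\item $S_{L,M}$ is rational.
\item A rational surface $X$ such that $X_s$ is as in Example~\ref{ex:six} is isomorphic to $S_{L,M}$ for a pair $(L,M)$, which is unique up to isomorphism.
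\end{enumerate}
\end{lem}
\begin{proof}
(1) We may assume that $k=k_s$. Exceptional curves are invariant under $T_{L,M}$, so they are the boundary curves. The group $W_{L,M}$ realises all permutations of these curves that preserve intersection numbers. It thus suffices to consider an automorphism that preserves each boundary curve and the origin of $T_{L,M}$. It descends to $\p(M)$ in cases (a) and (b), and to each factor $\p(L)$ in case (c). By Lemma~\ref{lem:fix} it is trivial.

(2) This is a special case of the rationality criterion in \cite{BT}; see also \cite{FG} for \'etale algebras. Here is a direct proof. The group $T_{L,M}$ is the quotient by $T_L$ of an open subset of the threefold $\Res_{M/k}(\p(L)_M)$. An embedding $\Spec M\hookrightarrow\p(L)$ is a rational point of this threefold with trivial schematic stabiliser in $\Aut(\p(L))=\PGL_2$. Its orbit is therefore open, and $T_{L,M}$ is birational to $T_L\backslash\PGL_2$. Let $P\subset\PGL_2$ be the stabiliser of $1\in\p(L)$. The product map $T_L\times P\to\PGL_2$ is an open immersion, and $P$ is rational.

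(3) In cases (b) and (c), the field of constants of the exceptional curves is purely inseparable over $k_s$. It is thus a well-defined subfield of $\bk$, stable under $\Gamma=\Aut(\bk/k)$. It descends to a unique purely inseparable extension of $k$. So $X$ is a $k_s/k$-form of the surface of a unique split pair over $k$.

The open orbit of $X$ has a rational point: by rationality if $k$ is infinite, and by Lang's theorem otherwise. This point is unique up to $\Aut(X)^\circ(k)$. By (1), the forms with such a marked point are classified by $H^1(\Gamma,W)$, and so are the twists of the split pair.
\end{proof}

\begin{prop}\label{prop:GdP}
If $G$ is infinite and $X$ is a $G$-Mori del Pezzo surface, then $X_s$ is $\p^2$, a quadric, or as in Example~\ref{ex:six}.
\end{prop}
\begin{proof}
We go through the other surfaces of Proposition~\ref{prop:dP}. The surface $\F_1$, and the blow-up of a non-smooth quadric in a point of degree $2$, have Picard rank $2$, with one birational extremal ray and one conic fibration. The blow-up of $\p^2$ in a point of degree $2$ has two extremal rays, spanned by exceptional curves of degrees $1$ and $2$. In these cases $\Pi$ cannot exchange the rays.

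On the blow-up of $\p^2$ in two rational points, the line through them is $\Pi$-invariant. For the blow-up of $\p^2$ in two points of degrees $1$ and $2$, the Picard lattice embeds into that of Example~\ref{ex:six}(a). It contains exactly two classes $D$ with $D^2=K_X\cdot D=-1$, and they are orthogonal. Their sum is invariant and has negative square. None of these surfaces is $G$-Mori.

There remain the blow-up of $\p^2$ in three rational points or in a point of degree $3$, not on a line, and the blow-up of $\F_0$ in a point of degree $2$ that embeds into both factors. For an algebra $A$ of dimension $m$, an embedding $\Spec A\hookrightarrow\p^{m-1}$ that lies in no hyperplane is given by a basis of $A$. It is thus unique up to $\PGL_m$. Hence these surfaces are those of Example~\ref{ex:six}.
\end{proof}

\section{Conic fibrations}\label{sec:CB}

Let $\pi\colon X\to B$ be a conic fibration, and let $F$ be the class of a fibre of $X_s$ over a rational point. Then $K_X\cdot F=-2$. Let $\Delta=\Delta(X)\subset B_s$ be the set of points with reducible fibre. The components of the fibre over $b\in\Delta$ are exceptional, and their degrees are multiples of $\deg b$. So the fibre is $C_1+C_2$ with $\deg C_i=C_1\cdot C_2=\deg b$.

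Contracting one component in each such fibre gives a morphism $X_s\to X'$ onto a Mori conic fibration over $k_s$. Its fibres over $\Delta$ are smooth, and
\begin{equation}\label{eq:Delta}
K_X^2=K_{X'}^2-\deg\Delta .
\end{equation}
Suppose that $X$ is $G$-Mori. Then for each $b\in\Delta$ some element of $\Pi$ exchanges $C_1$ and $C_2$. Otherwise the sum of the orbit of $C_1$ would be an invariant vertical class that is not proportional to $F$.

\subsection{Conic fibrations of degree at least 5}
The next lemma adapts an argument of Iskovskikh \cite{Isk} to regular surfaces.

\begin{lem}\label{lem:high}
Let $X$ be a $G$-Mori conic fibration with $K_X^2\geq5$. Then $X_s\simeq\F_n$ with $n\neq1$, or $X$ has an equivariant birational morphism onto a $G$-Mori del Pezzo surface.
\end{lem}
\begin{proof}
Suppose that $X$ is a del Pezzo surface, and contract the second invariant extremal ray. If this contraction is birational, we are done. Otherwise it is a conic fibration with fibre class $F'$, and $-K_X\equiv2(F+F')/(F\cdot F')$. Then $K_X^2=8/(F\cdot F')$ equals $8$, and $X_s\simeq\F_0$ by \eqref{eq:Delta} and Theorem~\ref{thm:BFSZ}.

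If $X$ is not a del Pezzo surface, there is an integral curve $C\subset X_s$ with $K_X\cdot C\geq0$. It is horizontal. Since $-K_X$ is effective and $K_X^2>0$, we have $C^2<0$, so the $\Pi$-orbit of $C$ is finite. Let $D\equiv-aK_X-bF$ be its sum. Then $2a=D\cdot F$ is a positive integer and $2b\geq aK_X^2$. As $D$ is reduced and horizontal, $h^0(\Ol_D)\leq D\cdot F$. Hence
\[
-4a\leq-2\chi(\Ol_D)=D\cdot(D+K_X)=a(a-1)K_X^2-2b(2a-1)\leq-a^2K_X^2 .
\]
So $aK_X^2\leq4$ and $a=\frac12$. Thus $D$ is a $\Pi$-invariant section, which forces $\Delta=\emptyset$. By Theorem~\ref{thm:BFSZ}, whose conic fibrations of degrees $5$ and $6$ are del Pezzo surfaces, $X_s\simeq\F_n$ with $n\geq2$.
\end{proof}

\subsection{Groups acting on the fibres}

\begin{lem}\label{lem:fibre}
Suppose that $k=k_s$. Let $Y\to\p^1$ be a Mori conic fibration with smooth generic fibre, and let $1\neq G\subset\Aut(Y)$ be a connected group acting trivially on $\p^1$. Then $Y$ is a Hirzebruch surface if it has a section, and $K_Y^2=6$ otherwise. The union $D$ of the $G$-invariant horizontal curves satisfies one of the following.
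\begin{enumerate}
\item $D$ is empty and $G$ preserves no closed point, or $D$ is a section.
\item $D$ is the union of two disjoint sections and $G\simeq\Gm$.
\item $D\simeq\p^1_L$ for an inseparable quadratic extension $L/k$, with $D\cdot F=2$ and $K_Y\cdot D=4-K_Y^2$. Moreover, there is a canonical isomorphism $G\simeq T_L$.
\end{enumerate}
\end{lem}
\begin{proof}
The group $G(k)$ acts on the function field of a component of $D$ through a finite group. Subgroups of finite index in $G(k)$ are dense, so $G$ acts trivially on $D$. A non-trivial automorphism of a smooth conic has a fixed scheme of length $2$. Hence $D\cdot F\leq2$.

By Theorem~\ref{thm:BFSZ} and Proposition~\ref{prop:dP}, $Y$ is $\F_n$ or the blow-up of a quadric of Picard rank $1$ in a point of degree $2$. If $n\geq1$, then $D$ contains the negative section. If $n=0$, then $G$ acts through the second factor, and $D$ is the union of the curves $\p^1\times\{c\}$, where $c$ is an invariant closed point. In the last case, $\Pic Y$ is generated by the plane section $H$ and the exceptional curve $E$, and $F=H-E$. As $H\cdot F=E\cdot F=2$, there is no section and $D=E$. This gives the possible curves $D$ and the value of $K_Y\cdot D$ in (3).

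Suppose that $D$ consists of two sections. Then $G$ acts on the generic fibre by homotheties. The ratio is the character by which $G$ acts on the normal bundle of one of the sections. By faithfulness, this character is an isomorphism $G\to\Gm$. The sections are disjoint because the fixed locus of $\Gm$ on $\F_n$ is smooth.

Suppose that $D\simeq\p^1_L$. The automorphism group of the generic fibre is the group of units of a quaternion algebra over $k(t)$, modulo scalars. The fixed scheme of a non-scalar unit $\alpha$ is $\Spec k(t)[\alpha]$, and the subgroup acting trivially on it is given by the units of $k(t)[\alpha]$. Both facts are checked on $2\times2$ matrices after splitting the algebra. Taking $\alpha$ in $G(k)$, we obtain a canonical injective homomorphism
\[
j\colon G_{k(t)}\to(T_L)_{k(t)} .
\]
Let $u\in L(t)^*$ represent the image of $g\in G(k)$. Near a point $b$ with smooth fibre, and after an unramified extension, $g$ is given by an invertible matrix of regular functions. So its reduced norm $u^2\in k(t)$ has even valuation at $b$. Only finitely many fibres are not smooth. Therefore, for $g$ in a subgroup of finite index, $u^2$ has even valuation everywhere. Then $u^2=cv^2$ with $c\in k^*$ and $v\in k(t)^*$, so $u/v\in L^*$.

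Thus $j$ sends a dense set of $k$-points to $k$-points, and is defined over $k$. Since $\dim T_L=1$, it is an isomorphism.
\end{proof}

\subsection{The surfaces $X_{L,f}$}
Let $\deg f=2n$. Over $k_s$ the equation of $X=X_{L,f}$ becomes $xy=fw^2$. The map $[x:w]=[fw:y]$ presents $X_s$ as the blow-up of $\F_n$ in the points $\{f=0\}$ of a section disjoint from the negative one. So $X$ is regular and $K_X^2=8-2n$.

The divisor $D=\{w=0\}$ is the sum of the disjoint sections $S_0=\{x=w=0\}$ and $S_\infty=\{y=w=0\}$, both of square $-n$. We have $-K_X\sim D+2F$. The orthogonal group $T_L\rtimes\langle\iota\rangle$ of $N$ acts on $X$, where $\iota$ is the conjugation of $L$. The torus fixes $D$ pointwise and acts non-trivially on every component of a fibre. The involution $\iota$ exchanges $S_0$ and $S_\infty$.

\begin{lem}\label{lem:XLf}
Let $n\geq2$.
\begin{enumerate}
\item $S_0$ and $S_\infty$ are the only integral curves $C\subset X_s$ with $K_X\cdot C\geq0$.
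\item A surface with a rational point that becomes isomorphic over $k_s$ to some $X_{k_s^2,f_0}$ with $\deg f_0=2n$ is isomorphic to some $X_{L,f}$.
\item $X_{L,f}\simeq X_{L',f'}$ if and only if $L\simeq L'$ and $f'\circ A\in N(L^*)f$ for some $A\in\GL_2(k)$. The group $\Aut(X_{L,f})$ is as in Theorem~\ref{thm:1}.
\item $X_{L,f}$ is rational if and only if $L=k\times k$ or $f=N(r)q$ as in Theorem~\ref{thm:1}.
\end{enumerate}
\end{lem}
\begin{proof}
(1) This follows from $-K_X\sim D+2F$ and $K_X\cdot S_0=n-2$.

(2) By (1), the divisor $D$ and the class $F$ are intrinsic, and so are the spaces $\langle w\rangle=H^0(D)$ and $\langle t_0,t_1\rangle=H^0(F)$. The space $V=\langle x,y\rangle\subset H^0(D+nF)$ is intrinsic too: the divisor of $x$ is $2S_0$ plus the components of reducible fibres that meet $S_0$, and similarly for $y$. Up to a scalar, $xy-f_0w^2$ is the only relation in $\sym^2V\oplus w^2H^0(2nF)$.

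On a form with a rational point, these line bundles, spaces and the relation all descend to $k$. The relation reads $\nu(u)=fw^2$ for a non-degenerate binary quadratic form $\nu$. After scaling, $\nu$ is the norm of an \'etale algebra $L$. The resulting morphism to $X_{L,f}$ is an isomorphism, since it is one over $k_s$.

(3) For the same reason, the isomorphisms are the maps $(t;u,w)\mapsto(At;\ell(u),w)$, where $\ell$ is linear, $N'\circ\ell=cN$ and $f'\circ A=cf$ for some $c\in k^*$. Such an $\ell$ exists if and only if $L\simeq L'$ and $c\in N(L^*)$. Over $k_s$, every $A$ preserving $\{f=0\}$ therefore lifts, and the automorphisms acting trivially on $\p^1$ form the orthogonal group. The group $\Aut(\p^1,\{f=0\})$ is finite by Lemma~\ref{lem:fix}(1).

(4) If $L=k\times k$, the surface is a blow-up of $\F_n$. Let $L$ be a field. Write $f=N(r)q$, where all irreducible factors of $q$ stay irreducible over $L$. The map $u\mapsto u/r$ is birational onto $X_{L,q}$. All fibres of $X_{L,q}$ are irreducible over $k$, so it is a Mori fibre space. If it is rational, then $\deg q\in\{0,2\}$ by Theorem~\ref{thm:BFSZ}. Moreover $q$ takes a value in $N(L^*)$: rational points are dense if $k$ is infinite, and $N$ is onto if $k$ is finite. Rescaling $r$, we may assume that this value is $1$.

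Conversely, $X_{L,1}\simeq\p^1\times\p^1$. If $q$ is a quadratic form representing $1$, then $X_{L,q}$ is birational to the quadric $N(u)=q(t)$, which has a smooth rational point.
\end{proof}

\begin{prop}\label{prop:low}
Let $G$ be infinite and let $X$ be a $G$-Mori conic fibration with $K_X^2\leq4$. Then the generic fibre is smooth, $G^\circ$ acts trivially on the base, and one of the following holds.
\begin{enumerate}
\item $X_s\simeq X_{k_s^2,f}$ with $\deg f\geq4$, and $G^\circ$ is a torus.
\item $G$ is exotic, and the action of $G^\circ$ on $X'$ is as in Lemma~\ref{lem:fibre}{\rm(3)}.
\end{enumerate}
\end{prop}
\begin{proof}
The group $G^\circ$ acts on $X'$, so $K_{X'}^2\in\{6,8\}$ by Theorem~\ref{thm:BFSZ} and Proposition~\ref{prop:dP}. By \eqref{eq:Delta}, the set $\Delta$ is not empty. Hence $X'$ has a smooth fibre, and its generic fibre is smooth.

If $K_{X'}^2=8$, then $\deg\Delta\geq4$. If $K_{X'}^2=6$, then $\deg\Delta\geq2$, and $X'$ has a non-smooth fibre, which does not lie over $\Delta$. In both cases $G^\circ$ preserves a finite subset of $B_s$ of degree $\geq3$. By Lemma~\ref{lem:fix} it acts trivially on $B_s$.

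We apply Lemma~\ref{lem:fibre} to $X'$, and denote by $D$ also the strict transform in $X_s$. This curve is $\Pi$-invariant. So it meets the two components of a reducible fibre equally, and it is not a section. It is not empty either, since $G^\circ$ preserves the blown-up points.

Suppose that $D=S_0+S_\infty$. Each component of a reducible fibre meets exactly one of the two sections. An element of $\Pi$ that exchanges two such components exchanges the sections, so $S_0^2=S_\infty^2=-n$ for some $n$. Contracting the components that meet $S_\infty$ gives a Hirzebruch surface with disjoint sections of squares $-n$ and $\deg\Delta-n$. Hence $\deg\Delta=2n\geq4$, and $X_s\simeq X_{k_s^2,f}$, where $f$ is an equation of $\Delta$.

In the remaining case $D$ descends to $k$, its field of constants is an inseparable quadratic extension $L/k$, and the canonical isomorphism of Lemma~\ref{lem:fibre}(3) descends to $G^\circ\simeq T_L$.
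\end{proof}

\section{Exotic groups and the proof of Theorem~\ref{thm:1}}

\begin{prop}\label{prop:exotic}
Let $G$ be exotic, acting on a $G$-Mori conic fibration $X\to B$ with $K_X^2\leq4$. Every $G$-surface $Y$ that is equivariantly birational to $X$ satisfies $K_Y^2\leq4$. In particular, $Y$ is not standard.
\end{prop}
\begin{proof}
As $G^\circ$ is unipotent, we are in case (2) of Proposition~\ref{prop:low}. On each model fibred over $B$, we write $D$ for the unique $G^\circ$-invariant horizontal curve.

First let $X_1\to B$ be a $G$-Mori conic fibration, equivariantly birational to $X$ over $B$. The map $X_1\rat X$ is defined at every point above $\Delta(X)$. Otherwise Lemma~\ref{lem:res} would give a $\Pi$-orbit of pairwise disjoint components of reducible fibres of $X_s$. Hence $\Delta(X)\subset\Delta(X_1)$. By Lemma~\ref{lem:fibre}, the number $K_{X'}^2$ depends only on the generic fibre. So \eqref{eq:Delta} gives $K_{X_1}^2\leq K_X^2\leq4$.

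The curve $D$ has intersection number $\deg b$ with both components of the fibre over each $b\in\Delta(X_1)$. By Lemma~\ref{lem:fibre}(3),
\[
K_{X_1}\cdot D=4-K_{X_1'}^2+\deg\Delta(X_1)=4-K_{X_1}^2\geq0 .
\]

Next let $Z$ be any $G$-surface, equivariantly birational to $X$, on which the map to $B$ is a morphism. It dominates some $X_1$ as above by Proposition~\ref{prop:mmp}(3). So $K_Z^2\leq4$, and $K_Z\cdot D\geq0$ by \eqref{eq:K}. An exceptional curve of $Z_s$ is $G^\circ$-invariant and different from $D$, so it is vertical. Therefore the map to $B$ is still a morphism after contracting an orbit of disjoint exceptional curves.

Finally, choose a $G$-surface $Z$ that dominates both $X$ and $Y$, and factor $Z\to Y$ into such contractions. We find that $Y\rat B$ is a morphism, so $K_Y^2\leq4$. A standard surface with $K_Y^2\leq4$ is of type (5). Then $\Aut(Y)^\circ$ is a torus, and it cannot contain $G^\circ$.
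\end{proof}

\begin{prop}\label{prop:dichotomy}
Let $S$ be a surface. An infinite algebraic subgroup of $\Bir_k(S)$ is either exotic or conjugate to a subgroup of $\Aut(X)$ with $X$ standard, and not both.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:mmp}, the group $G$ acts on a $G$-Mori fibre space. Apply Proposition~\ref{prop:GdP}, Lemma~\ref{lem:high} and Proposition~\ref{prop:low}. The two cases exclude each other by Proposition~\ref{prop:exotic}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:1}]
By Proposition~\ref{prop:dichotomy}, it remains to identify the rational standard surfaces. Such a surface has a rational point by the Lang--Nishimura lemma, so $\Gamma$-invariant divisor classes descend to $k$. A form of $\p^2$ is therefore $\p^2$. A form of a quadric is a quadric, and is some $Q_L$ by Lemma~\ref{lem:Q}. On a form of $\F_n$ with $n\geq2$, the ruling and the negative section descend, so it is $\F_n$. The other two types are given by Lemmas~\ref{lem:six} and~\ref{lem:XLf}.

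These three lemmas also show that the listed surfaces are rational and give their automorphism groups. The groups of $\p^2$ and $\F_n$ are classical.
\end{proof}

\begin{lem}\label{lem:bigger}
An exotic group $G$ is strictly contained in an algebraic subgroup $G'$. If the surface is rational, we can arrange that $G(k)\neq G'(k)$.
\end{lem}
\begin{proof}
Keep the notation of Proposition~\ref{prop:exotic}. Write $L=k(\theta)$ with $\theta^2=a$, and $k_s(B)=k_s(t)$. Let $\Lambda=T_L(k_s(t))$ be the group of automorphisms of the generic fibre of $X_s$ that preserve $D$. It is commutative and killed by $2$, it contains $G^\circ(k_s)$, and it is normalised by $\Pi$.

The elements $t+c+\theta$, for $c\in k_s$, are distinct in $\Lambda/G^\circ(k_s)$, because their norms $(t+c)^2+a$ are distinct irreducible polynomials. So one of them, say $\lambda$, is not in $G(k_s)$. Its $\Pi$-orbit is finite, since $G^\circ(k_s)$ centralises $\Lambda$. This orbit generates a finite $\Pi$-invariant group, which defines a finite \'etale $k$-group $\Lambda_0$ normalised by $G$.

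Let $G'$ be the quotient of $\Lambda_0\rtimes G$ by the schematic kernel of its birational action. It is smooth, and it contains $G$ and $\lambda$. If $X$ is rational, then $B\simeq\p^1$. As $k$ is infinite, we can then choose $t\in k(B)$ and $c\in k$.
\end{proof}

\begin{ex}\label{ex:exotic}
Let $k$ be imperfect of characteristic $2$, and let $L=k(\theta)$ with $\theta^2=a\notin k^2$. The group $T_L$ acts on the first factor of $\p(L)\times\p^1$. Let $\sigma$ be the birational involution given by multiplication by
\[
(t+\theta)(t+1+\theta)=t^2+t+a+\theta .
\]
Then $G=T_L\times\langle\sigma\rangle$ is the group displayed in the introduction.

By Proposition~\ref{prop:mmp}, $G$ acts on a $G$-Mori conic fibration $X$ that is birational to $\p(L)\times\p^1$ over $\p^1$. It has a section, so $X'$ is a Hirzebruch surface by Lemma~\ref{lem:fibre}. Outside $\Delta$, the map $\sigma$ is an automorphism of a $\p^1$-bundle, so its determinant has even valuation there. This determinant is $(t^2+a)(t^2+a+1)$. Hence $\deg\Delta\geq4$ and $K_X^2\leq4$, so $G$ is exotic.
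\end{ex}

\section{Maximality and conjugacy}

Let $X$ be a standard surface. We say that an algebraic subgroup $G\subset\Aut(X)$ is \emph{large} if it contains $\Aut(X)^\circ$ and, moreover,
\begin{itemize}
\item in type (4), $\Pi$ is transitive on the boundary curves;
\item in type (5), $G(k_s)$ contains $\iota$.
\end{itemize}
The group $\Aut(X)$ itself is large.

\begin{prop}\label{prop:rigid}
Let $X$ be standard and let $G\subset\Aut(X)$ be large. Every equivariant birational map $\varphi\colon Y\rat X$ from a $G$-surface is a morphism. If $Y$ is standard, then $\varphi$ is an isomorphism.
\end{prop}
\begin{proof}
We begin with an observation in type (5). Let $\eta\colon Z\to X$ be an equivariant birational morphism, and let $C\subset X_s$ be a component of a fibre, with strict transform $C'$. We claim that
\begin{equation}\label{eq:star}
K_Z\cdot C'\geq0\quad\text{if $\eta^{-1}$ is not defined at some point of $C$.}
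\end{equation}
If $C$ is exceptional, this is \eqref{eq:K}. Otherwise $C$ is a smooth fibre over a point $b$, and $K_X\cdot C=-2\deg b$. The point in question is preserved by the torus, so it is $C\cap S_0$ or $C\cap S_\infty$. As $\iota$ exchanges these two points, $\eta^{-1}$ is defined at neither, and \eqref{eq:K} gives the claim.

Suppose that $\varphi$ is not a morphism, and let $C\subset X_s$ be one of the curves given by Lemma~\ref{lem:res}. In types (1) and (2) there is no $G^\circ$-invariant curve. In type (3) the only one is the negative section, and it has $K_X\cdot C=n-2\geq0$. In type (4), $C$ is a boundary curve. Its orbit is the whole boundary, whose components are not pairwise disjoint. In type (5), $C$ is neither $S_0$ nor $S_\infty$, so it is vertical. By \eqref{eq:star} none of its points is blown up, so $C$ is exceptional. But then it meets $\iota(C)\neq C$. Each case contradicts Lemma~\ref{lem:res}, so $\varphi$ is a morphism.

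Suppose now that $Y$ is standard and that $\varphi$ is not an isomorphism. Then $G^\circ$ preserves a closed point of $X_s$, so $X$ is not of type (1). Furthermore, $K_Y^2<K_X^2$ and $\dim\Aut(Y)\geq\dim\Aut(X)$. In types (2)--(5), the pairs $(K^2,\dim\Aut)$ are
\[
(8,6),\qquad(8,n+5),\qquad(6,2),\qquad(8-2n,1),
\]
with $n\geq2$. So $X$ and $Y$ are both of type (5), and $G^\circ=\Aut(Y)^\circ$. Let $C$ be a component of a fibre of $X_s$ through a blown-up point. By \eqref{eq:star} and Lemma~\ref{lem:XLf}(1), its strict transform is one of the two sections of $Y_s$ that $G^\circ$ fixes pointwise. This is impossible, since $G^\circ$ acts non-trivially on $C$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:2} and~\ref{thm:3} and of Corollary~\ref{cor:1}]
Let $X$ be standard and let $G'$ be an algebraic subgroup containing $\Aut(X)$. The group $\Aut(X)^\circ$ is a torus or has dimension $\geq2$, so $G'$ is not exotic. By Proposition~\ref{prop:dichotomy}, a birational map $X\rat Y$ conjugates $G'$ into $\Aut(Y)$ for some standard surface $Y$. By Proposition~\ref{prop:rigid} this map is an isomorphism. Hence $G'=\Aut(X)$, and $\Aut(X)$ is maximal. The same proposition shows that $\Aut(X)$ and $\Aut(Y)$ are conjugate only if $X\simeq Y$.

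Conversely, a maximal infinite algebraic subgroup is not exotic by Lemma~\ref{lem:bigger}. So it is conjugate to $\Aut(X)$ for some standard $X$. By Proposition~\ref{prop:dichotomy}, an infinite algebraic subgroup thus lies in a maximal one if and only if it is not exotic. This proves Theorem~\ref{thm:3}.

Theorem~\ref{thm:2} is the case $S=\p^2$, and the parameters are given by Lemmas~\ref{lem:Q}, \ref{lem:six}(3) and~\ref{lem:XLf}(3). Corollary~\ref{cor:1} follows with Example~\ref{ex:exotic}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:2}]
(1) Let $G\neq1$ be connected. A rational $G$-Mori fibre space is a Mori fibre space, so it has $K^2\geq5$. By Lemma~\ref{lem:high} and Proposition~\ref{prop:GdP}, $G$ acts on $\p^2$, $Q_L$, $\F_n$ with $n\geq2$, or a surface $S_{L,M}$ of Picard rank $1$. In the last case neither $L$ nor $M$ has a factor $k$, by \S\ref{ss:six}, so both are fields.

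If $L$ and $M$ are fields, so is $L\otimes M$, and $\Gamma$ is transitive on the boundary curves. Hence $\Aut(X)^\circ$ is large for every $X$ in the list. Maximality and the conjugacy statement follow from Proposition~\ref{prop:rigid} as in the previous proof.

(2) By Theorem~\ref{thm:1} and Lemma~\ref{lem:bigger}, a maximal group of rational points is conjugate to some $\Aut_k(X)$. Let $G$ be the closure of $\Aut_k(X)$ in $\Aut(X)$. It contains $\Aut(X)^\circ$, because this group is unirational and $k$ is infinite.

If $X=S_{L,k\times L'}$ with $L'$ a field, then $G$ preserves the set of boundary curves given by the factor $k$. Contracting them embeds $\Aut_k(X)$ into $\Aut_k(Q)$ for a quadric $Q$. The inclusion is strict, since the closures have dimensions $2$ and $6$.

In all other cases $G$ is large. Let $G'$ be an algebraic subgroup with $\Aut_k(X)\subset G'(k)$, acting on a surface $Y$. The base-points of $X\rat Y$, and those appearing after each blow-up, form sets that are invariant under $\Aut_k(X)$, hence under $G$. So $G$ acts on a resolution, and then on $Y$ by Proposition~\ref{prop:mmp}(2). By density, $G\subset G'$. In particular $G'$ is not exotic, and we may take $Y$ standard. By Proposition~\ref{prop:rigid}, the map $X\rat Y$ is an isomorphism. This gives both $G'(k)=\Aut_k(X)$ and the conjugacy statement.
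\end{proof}

\end{document}
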